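\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rto}{\dasharrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Bir}{Bir}
\newcommand\Biro{{\rm Bir}^{\circ}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Plane Cremona transformations of fixed degree]{On the components of the variety of plane Cremona transformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The birational self-maps of the complex projective plane have been studied through their base points since the time of Cremona and Noether, see \cite{Hu} and \cite{A}. The maps of a given degree form an algebraic variety, whose geometry is a much more recent subject. Cerveau and D\'eserti, \cite{CD}, described it in degree at most $3$, and Nguyen, \cite{Ng}, found its dimension. Bisi, Calabri and Mella, \cite{BCM}, then determined all its irreducible components. The growth of the number of components is estimated in \cite{CCMMM}. This note gives a short and self-contained proof of the main theorem of \cite{BCM}.

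Let $N=\binom{d+2}{2}$. The nonzero triples $[f_1:f_2:f_3]$ of forms of degree $d$ in $x,y,z$, taken up to a scalar, are the points of $\PP^{3N-1}=\PP^{3d(d+3)/2+2}$. Write $\Bir_d$ for the set of triples which define a birational map $\PP^2\rto\PP^2$, and $\Biro_d\subset\Bir_d$ for the set of those with no common factor. The \emph{H-type} of $\gamma\in\Biro_d$ is $\nu=(\nu_1,\ldots,\nu_{d-1})$, where $\nu_i$ counts the base points of multiplicity $i$, infinitely near ones included. The map $\gamma$ is a \emph{de Jonqui\`eres transformation} if it has a base point of multiplicity $d-1$ and $2d-2$ further simple base points.

\begin{theorem}[{\cite[Theorem 1]{BCM}}]\label{main}
Let $d\geqslant2$.
\begin{itemize}
\item[$(i)$] $\Biro_d$ is a quasi-projective variety in $\PP^{3N-1}$.
\item[$(ii)$] Its irreducible components correspond bijectively to the H-types $\nu$ of the maps of degree $d$, and these satisfy $\sum i\nu_i=3d-3$ and $\sum i^2\nu_i=d^2-1$. The component corresponding to $\nu$ is rational of dimension $8+2\sum\nu_i$ and contains every map of H-type $\nu$. Its general element has H-type $\nu$ and base points in general position in $\PP^2$.
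\item[$(iii)$] $\Biro_d$ has dimension $4d+6$. Exactly one component has this dimension, and its elements are the de Jonqui\`eres transformations.
\item[$(iv)$] There are other components if and only if $d\geqslant4$, and they have dimension at most $2d+12$.
\end{itemize}
\end{theorem}

The description of $\Bir_d$ follows with little extra work.

\begin{corollary}[{\cite[Theorem 3]{BCM}}]\label{cor}
For $d\geqslant2$, $\Bir_d$ is a connected quasi-projective variety of dimension $\max\{4d+6,\ d(d+1)/2+7\}$, with rational components. It is reducible for $d\geqslant3$. For $d\geqslant7$, its component of maximal dimension consists of triples $[hl_1:hl_2:hl_3]$ with $l_1,l_2,l_3$ linear.
\end{corollary}

The connectedness of $\Biro_d$ for $d\leqslant6$, a separate result obtained in \cite{BCM} from explicit examples, is not considered here.

The original proof of Theorem \ref{main} has four main ingredients. Maps with general base points are supplied by the theory of Hudson's test, \cite[Theorems 5.2.19 and 5.3.4]{A}. Infinitely near points are removed by composing with quadratic transformations and deforming in higher degree. Components are told apart through limits of base schemes in the Hilbert scheme. Finally, the bound $2d+12$ comes from an induction, with several cases, along a factorization into quadratic maps. Blanc and Calabri, \cite[\S2.1]{BC}, shortened the first step by means of the Noether--Castelnuovo Theorem, and refer to \cite{BCM} for the components. We know of no other proof of the full statement.

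Our proof uses no quadratic transformation and no Hilbert scheme. The first two ingredients are replaced by a single application of Cramer's rule, Lemma \ref{move}: the base points which are blown up last can be moved freely on the surface where they lie. The third is replaced by counting the factors of a Jacobian, Lemma \ref{jac}, and the fourth by one inequality, Lemma \ref{bound}.

Several ideas are borrowed. The proof of Lemma \ref{qp} is that of Blanc and Furter, \cite[Lemma 2.4]{BF}. Lemma \ref{move} rests on the classical independence of the conditions defining a homaloidal net, and letting a point vary on the blow-up of the previous ones is the idea behind Kleiman's iterated blow-ups, \cite{K}. The factorization of the Jacobian is classical, \cite[Theorem 3.5.6]{A}. Its use as a closed condition is due to Blanc and Calabri, \cite[\S3.3]{BC}, who take Theorem \ref{main} as known; we observe that it can serve in the proof instead. The bound of Lemma \ref{bound} goes back to \cite[p.~73]{Hu}, and our computation is modelled on the usual proof of Noether's inequality, cf.\ \cite[Lemma 7.1]{DI}.

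\section{Notation and classical facts}\label{S:defs}

The ground field is $\C$, the topology is the Zariski topology, and $d\geqslant2$. We only assume the basic properties of blow-ups of surfaces, as in \cite[Chapter II]{Be}, and recall them in the form we need.

\begin{remark}\label{nets}
Let $D$ be a divisor on a smooth projective surface $S$. By semicontinuity of fibre dimension, the triples of sections of $\cO_S(D)$ with finitely many common zeros form an open subset of $H^0(S,D)^3$.

Suppose that such a triple defines a dominant map $\phi\colon S\rto\PP^2$. Blow up a base point of the net it spans, take the strict transform of the net, and repeat. After finitely many steps no base point is left. The points blown up and the multiplicities $n_j\geqslant1$ of the net at them do not depend on the order of the steps. Each step lowers the self-intersection of the net by $n_j^2$, so
\begin{equation}\label{degree}
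\#(\text{general fibre of }\phi)=D^2-\sum n_j^2 .
\end{equation}
\end{remark}

\begin{definition}\label{tower}
Let $\gamma=[f_1:f_2:f_3]\in\Biro_d$. The above process gives surfaces
\[
S_r\to\cdots\to S_1\to S_0=\PP^2,
\]
where $S_i$ is the blow-up of $S_{i-1}$ at a base point $p_i$ of multiplicity $m_i$. The point $p_i$ is \emph{infinitely near} if it lies on the exceptional locus of $S_{i-1}\to\PP^2$. Let $H$ and $E_i$ be the total transforms of a line and of the exceptional curve over $p_i$. On $S_k$ we set
\[
L_k=dH-\sum_{i\leqslant k}m_iE_i,\qquad V_k=H^0(S_k,L_k)\subset V_0=\C[x,y,z]_d .
\]
Thus $V_k$ consists of the sections of $L_{k-1}$ with multiplicity at least $m_k$ at $p_k$.
\end{definition}

The map $\gamma$ lifts to a birational morphism $\psi\colon S_r\to\PP^2$, and $L_r$ is the pull-back of a line. Since $\psi$ is an isomorphism over the complement of a finite set, every section of $L_r$ comes from a linear form, that is
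\begin{equation}\label{complete}
V_r=\langle f_1,f_2,f_3\rangle .
\end{equation}
The degree of $\gamma^{-1}$ is $H\cdot L_r=d$. The equalities $K_{S_r}\cdot L_r=-3$ and $L_r^2=1$ are \emph{Noether's equations}
\begin{equation}\label{noether}
\sum_{i=1}^r m_i=3d-3,\qquad \sum_{i=1}^r m_i^2=d^2-1 .
\end{equation}
In particular $m_i\leqslant d-1$ and $r\geqslant3$, and there are finitely many H-types in degree $d$. Adding and subtracting the two equations, we get
\begin{equation}\label{noether2}
\sum_{i=1}^r\binom{m_i+1}{2}=N-3,\qquad \sum_{i=1}^r m_i(m_i-1)=(d-1)(d-2).
\end{equation}

\begin{remark}\label{J}
The Jacobian determinant $J(f)$ of a triple $f$ is a form of degree $3d-3$. It is nonzero if and only if $f$ defines a dominant map. It vanishes on every curve contracted by $f$, because $f\colon\C^3\to\C^3$ sends the cone over such a curve into a line.
\end{remark}

\begin{remark}\label{sym}
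In characteristic zero, an injective morphism from an irreducible variety is birational onto the closure of its image. For instance, send $n$ unordered points $(a_i,b_i)\in\C^2$, with distinct $a_i$, to the pair formed by $\prod(t-a_i)$ and the polynomial $P$ of degree less than $n$ with $P(a_i)=b_i$. This injects a dense open subset of $\Sym^n(\PP^2)$ into $\C^{2n}$, so $\Sym^n(\PP^2)$ is rational, cf.\ \cite{M}.
\end{remark}

\begin{lemma}\label{qp}
$\Bir_d$ is locally closed in $\PP^{3N-1}$, and $\Biro_d$ is open in $\Bir_d$. The map $\gamma\mapsto\gamma^{-1}$ of $\Biro_d$ to itself is continuous.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\PP^{3N-1}\times\PP^{3N-1}$ be the closed set of pairs $(f,g)$ such that the $2\times2$ minors of
\[
\begin{pmatrix} g_1(f)&g_2(f)&g_3(f)\\ x&y&z\end{pmatrix}
\]
vanish identically. The first projection $\pi\colon\Gamma\to\PP^{3N-1}$ is a closed map. If $J(f)\ne0$, the first row is nonzero, so $(f,g)\in\Gamma$ means that $g\circ f$ is the identity as a rational map. The inverse of an element of $\Bir_d$ has degree at most $d$, so it is represented by a triple of degree $d$. Hence $\Bir_d=\pi(\Gamma)\cap\{J\neq0\}$ is locally closed, and $\Biro_d$ is open in it by Remark \ref{nets}.

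For $\gamma\in\Biro_d$, the only point of $\Gamma$ over $\gamma$ is $(\gamma,\gamma^{-1})$. So, for any closed $Z\subset\PP^{3N-1}$, the maps whose inverse lies in $Z$ are cut out on $\Biro_d$ by the closed set $\pi(\Gamma\cap(\PP^{3N-1}\times Z))$.
\end{proof}

\section{The irreducible components}\label{S:main}

We begin with the key lemma, in the notation of Definition \ref{tower}. It will be applied with $k=r-1$ and with $k=0$.

\begin{lemma}\label{move}
Let $\gamma\in\Biro_d$ and $0\leqslant k<r$. Suppose that $p_{k+1},\ldots,p_r$ are distinct points of $S_k$, that is, none of them lies over another. Then there are an open neighbourhood $U$ of $p=(p_{k+1},\ldots,p_r)$ in $(S_k)^{r-k}$ and a morphism
\[
U\to\Biro_d,\qquad q=(q_{k+1},\ldots,q_r)\mapsto\gamma_q,
\]
such that $\gamma_p=\gamma$ and the base points of $\gamma_q$ are exactly $p_1,\ldots,p_k,q_{k+1},\ldots,q_r$, with multiplicities $m_1,\ldots,m_r$.
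\end{lemma}

\begin{proof}
Set $c=\sum_{i>k}\binom{m_i+1}{2}$. Counting conditions and using \eqref{noether2}, we have
\[
\dim V_k\geqslant N-\sum_{i\leqslant k}\binom{m_i+1}{2}=c+3 .
\]
Near each $p_i$ with $i>k$, choose local parameters on $S_k$ and a trivialization of $L_k$. For $q_i$ near $p_i$, a section has multiplicity at least $m_i$ at $q_i$ if and only if its partial derivatives of order less than $m_i$ vanish there. Hence the conditions
\[
\mult_{q_i}(s)\geqslant m_i,\qquad i=k+1,\ldots,r,
\]
form a system of $c$ linear equations for $s\in V_k$, whose coefficients are regular functions of $q$ near $p$. For $q=p$ the space of solutions is $V_r$, which has dimension $3$ by \eqref{complete}. Therefore $\dim V_k=c+3$ and the system has maximal rank at $p$. By Cramer's rule, on a neighbourhood $U$ of $p$ it has a basis of solutions $f_1(q),f_2(q),f_3(q)$, regular in $q$, with $f_j(p)=f_j$. Put $\gamma_q=[f_1(q):f_2(q):f_3(q)]$.

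Shrink $U$ so that the following open conditions, true at $p$, hold on $U$: the $q_i$ are distinct, $J(\gamma_q)\neq0$, and the sections $f_j(q)$ of $L_k$ have finitely many common zeros on $S_k$. Then $\gamma_q$ is dominant and the forms $f_j(q)$ have no common factor. Moreover, the strict transform on $S_k$ of the net of $\gamma_q$ has class $L_k$, so the multiplicities of $\gamma_q$ at $p_1,\ldots,p_k$ are $m_1,\ldots,m_k$. Formula \eqref{degree} on $S_k$ gives
\[
1\leqslant\#(\text{general fibre of }\gamma_q)\leqslant L_k^2-\sum_{i>k}m_i^2=d^2-\sum_{i=1}^r m_i^2=1 .
\]
So equality holds throughout. This says that $\gamma_q$ is birational, has multiplicity exactly $m_i$ at $q_i$, and has no further base point.
\end{proof}

\begin{definition}
Let $\nu$ be the H-type of some element of $\Biro_d$. We write $\Sigma_\nu$ for the set of maps of H-type $\nu$ with no infinitely near base point, and $\Biro_\nu$ for its closure in $\Biro_d$.
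\end{definition}

\begin{lemma}\label{limit}
Every map $\gamma$ of H-type $\nu$ lies in $\Biro_\nu$. In particular $\Sigma_\nu\neq\emptyset$.
\end{lemma}

\begin{proof}
We use induction on the number of infinitely near base points. If there is none, then $\gamma\in\Sigma_\nu$. Otherwise blow up the base points lying in $\PP^2$ first, so that $p_r$ is infinitely near, and apply Lemma \ref{move} with $k=r-1$. If $q\in U$ is off the exceptional locus of $S_{r-1}\to\PP^2$, then $\gamma_q$ has H-type $\nu$ and one infinitely near base point fewer, so $\gamma_q\in\Biro_\nu$. Such points $q$ are dense in $U$, hence $\gamma\in\Biro_\nu$.
\end{proof}

From now on the multiplicities of an H-type $\nu$ are listed as $m_1\geqslant\cdots\geqslant m_r$, where $r=\sum\nu_i$.

\begin{lemma}\label{rational}
$\Biro_\nu$ is irreducible and rational, of dimension $8+2r$. Its general element lies in $\Sigma_\nu$ and has base points in general position.
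\end{lemma}

\begin{proof}
Let $U_\nu\subset(\PP^2)^r$ be the set of tuples $q$ of distinct points such that some map in $\Sigma_\nu$ has multiplicity $m_i$ at $q_i$ for all $i$. It is nonempty by Lemma \ref{limit}. By \eqref{complete}, the forms of degree $d$ with multiplicity at least $m_i$ at each $q_i$ make up a space $W_q$ of dimension $3$, and the maps in question are exactly the bases of $W_q$ up to a scalar. Lemma \ref{move} with $k=0$ shows that $U_\nu$ is open and that $q\mapsto W_q$ is a morphism to the Grassmannian $\Gr(3,N)$.

A net determines its base points and their multiplicities. So the fibres of this morphism are the orbits of the group $G=\prod\fS_{\nu_i}$, which permutes points of equal multiplicity, and we get an injective morphism $U_\nu/G\to\Gr(3,N)$. Let $B\to U_\nu/G$ be the bundle of bases of $W_q$ up to a scalar. It is locally trivial with fibre $\PGL(3)$, because the tautological bundle of $\Gr(3,N)$ is locally trivial. As $U_\nu/G$ is open and dense in $\prod\Sym^{\nu_i}(\PP^2)$, the variety $B$ is irreducible and rational, of dimension $8+2r$. The natural morphism $B\to\Biro_d$ is injective with image $\Sigma_\nu$, so it is birational onto $\Biro_\nu$ by Remark \ref{sym}. The last assertion follows, since $B$ dominates $\prod\Sym^{\nu_i}(\PP^2)$.
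\end{proof}

Next we show that none of these varieties contains another one.

\begin{lemma}\label{jac}
If $\Sigma_\mu$ meets $\Biro_\nu$, then $\mu=\nu$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Sigma_\nu$. The curves $E_i\subset S_r$ are irreducible and $L_r\cdot E_i=m_i>0$. Hence the $\psi(E_i)$ are distinct irreducible plane curves of degrees $m_i$, and $\gamma^{-1}$ contracts them. By Remark \ref{J} their equations divide $J(\gamma^{-1})$, which has degree $3d-3=\sum m_i$. So $J(\gamma^{-1})$ is a product of irreducible forms of degrees $m_1,\ldots,m_r$.

The products of arbitrary forms of degrees $m_1,\ldots,m_r$ make up a closed subset of $\PP(\C[x,y,z]_{3d-3})$, the image of a product of projective spaces. By Lemma \ref{qp}, $J(\delta^{-1})$ is such a product for every $\delta\in\Biro_\nu$. If also $\delta\in\Sigma_\mu$, the degrees of the irreducible factors of $J(\delta^{-1})$ are the multiplicities $n_j$ of $\mu$. Thus the $n_j$ split into groups with sums $m_1,\ldots,m_r$. Since $\sum n_j^2=d^2-1=\sum m_i^2$, each group has one element.
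\end{proof}

It remains to count base points.

\begin{lemma}\label{bound}
If $m_1=d-1$, then $m_2=\cdots=m_r=1$ and $r=2d-1$. Otherwise $d\geqslant4$ and $r\leqslant d+2$.
\end{lemma}

\begin{proof}
Put $m=m_2$. By the second equation in \eqref{noether2}, $m_1=d-1$ if and only if $m=1$, and then \eqref{noether} gives $r=2d-1$.

Suppose that $m\geqslant2$. Take a map in $\Sigma_\nu$ and intersect a general curve of its net with the line joining the base points of multiplicities $m_1$ and $m_2$. B\'ezout's Theorem gives $m_1\leqslant d-m$, so $d\geqslant2m\geqslant4$. By \eqref{noether} and \eqref{noether2},
\[
(d-1)(d-2)-m(3d-3-r)=\sum_{i=1}^r(m_i-1)(m_i-m)\leqslant(d-m-1)(d-2m),
\]
because the term $i=1$ is at most the right-hand side and no other term is positive. This rearranges to
\[
m(d+3-r)\geqslant(m-2)(d-2m)+2>0 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}.}]
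Part $(i)$ is in Lemma \ref{qp}. The finitely many closed sets $\Biro_\nu$ cover $\Biro_d$ by Lemma \ref{limit}. They are irreducible by Lemma \ref{rational}, and none contains another by Lemma \ref{jac}. So they are the irreducible components, and $(ii)$ follows from \eqref{noether} and Lemmas \ref{limit} and \ref{rational}.

The automorphism $(x,y)\mapsto(x,y+x^d)$ of $\C^2$ gives the element $[xz^{d-1}:yz^{d-1}+x^d:z^d]$ of $\Biro_d$, which has multiplicity $d-1$ at $[0:1:0]$. Let $X$ be the component corresponding to its H-type. By Lemma \ref{bound}, this is the H-type of de Jonqui\`eres transformations, and $\dim X=8+2(2d-1)=4d+6$. By the same lemma, another component can exist only if $d\geqslant4$, and it has dimension at most $8+2(d+2)=2d+12<4d+6$.

Let $Y\subset\PP^{3N-1}$ be the set of triples whose three forms have multiplicity at least $d-1$ at a common point of $\PP^2$. It is closed, being the projection of a closed subset of $\PP^{3N-1}\times\PP^2$. It contains the general element of $X$, hence all of $X$. So every element of $X$ is de Jonqui\`eres by Lemma \ref{bound}, and the converse holds by $(ii)$. This proves $(iii)$.

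Finally let $d\geqslant4$, $a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$. The map $(x,y)\mapsto(u,v)=(xy,\,x+x^ay^b)$ is birational, since $v=x+u^b$ for even $d$ and $v=x(1+u^b)$ for odd $d$. It gives the element
\[
[\,xyz^{d-2}:xz^{d-1}+x^ay^b:z^d\,]\in\Biro_d .
\]
The common zeros of these forms lie on the line $z=0$. The second form restricts to $x^ay^b$ on this line, so its multiplicity at each point of the line is at most $a\leqslant d-2$. Thus the map is not in $Y$, and $X\neq\Biro_d$. This completes the proof of $(iv)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}.}]
By Lemma \ref{qp}, $\Bir_d$ is quasi-projective. It is covered by the images of the injective morphisms
\[
\PP(\C[x,y,z]_a)\times Z\to\Bir_d,\qquad (h,f)\mapsto hf,
\]
where $0\leqslant a\leqslant d-1$ and $Z$ is a component of $\Biro_{d-a}$, with $\Biro_1=\PGL(3)$. Hence its components are rational.

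For $a=d-1$ the image $T$ is irreducible of dimension $d(d+1)/2+7$. It is closed, being the intersection of $\Bir_d$ with the image of $\PP(\C[x,y,z]_{d-1})\times\PP^8$. For $a\leqslant d-2$ the largest image has dimension $4d+6+a(a-5)/2$. This is at most $4d+6$ if $d\leqslant7$, and at most $d(d-1)/2+13<\dim T$ if $d\geqslant7$. The statements on the dimension and on the largest component follow.

With $X$ and $Y$ as in the previous proof, the closure of $X$ is a component of $\Bir_d$ contained in $Y$. If $d\geqslant3$ and $h$ defines a smooth curve of degree $d-1$, then $[hx:hy:hz]\notin Y$. So $\Bir_d$ is reducible.

For connectedness we use the familiar rescaling argument known as Alexander's trick. Let $f\in\Bir_d$. Acting with the connected group $\PGL(3)\times\PGL(3)$, we may assume that $f_3(0,0,1)\neq0$, and that $f$ fixes $[0:0:1]$ and is a local isomorphism there. Then
\[
t\mapsto[\,t^{-1}f_1(tx,ty,z):t^{-1}f_2(tx,ty,z):f_3(tx,ty,z)\,]
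\]
extends to a morphism $\C\to\Bir_d$. Its value at $t=1$ is $f$, and its value at $t=0$ is $z^{d-1}$ times an invertible linear map, which lies in the connected set $T$.
\end{proof}

\end{document}
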